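\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.4cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\ee}{\boldsymbol{\eta}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\title[Two quartic del Pezzo surfaces via plane lattices]
{An elementary proof of Manin's conjecture for the quartic del Pezzo surfaces
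of types $3\mathbf{A}_1$ and $\mathbf{A}_1+\mathbf{A}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45, 14G05}

\begin{document}

\begin{abstract}
Le Boudec established Manin's conjecture for the split quartic del Pezzo
surfaces of types $3\mathbf{A}_1$ and $\mathbf{A}_1+\mathbf{A}_2$ by means of
Weil's bound for Kloosterman sums. We give a short proof which covers both
surfaces at once and uses no exponential sums. It rests on counting points of
plane lattices, and it removes a factor $\log(\log(B))$ from the error term.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a point $x\in\PP^n(\QQ)$ written with coprime integer coordinates, set
$H(x)=\max_j|x_j|$. Given an anticanonically embedded singular del Pezzo surface
$V\subset\PP^n$ over $\QQ$, with $U$ the complement of its lines, one would like
to estimate
\[
N_{U,H}(B)=\#\{x\in U(\QQ) : H(x)\le B\}.
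\]
According to Manin's conjecture \cite{FMT}, this number should be asymptotic to
$c_{V,H}B\log(B)^{\rho-1}$. Here $\rho$ is the Picard rank of the minimal
desingularization $\widetilde V$, and the value of $c_{V,H}$ has been predicted
by Peyre \cite{Peyre}.

We consider the two split quartic surfaces in $\PP^4$ given by
\begin{align*}
V_1:\quad & x_0x_1-x_2^2=x_2^2+x_1x_2+x_3x_4=0,\\
V_2:\quad & x_0x_1-x_2x_3=x_1x_2+x_2x_4+x_3x_4=0.
\end{align*}
In the classification of Coray and Tsfasman \cite{CT}, their types are
$3\mathbf{A}_1$ and $\mathbf{A}_1+\mathbf{A}_2$. Each has $\rho=6$ and contains
six lines, which are cut out by $x_3x_4=0$ on $V_1$ and by $x_0x_1=0$ on $V_2$.
The complement $U_k$ of the lines in $V_k$ is thus the locus where no coordinate
vanishes. The universal torsor above $\widetilde{V_k}$ (see \cite{D-hyper}) lies
in the hypersurface of $\mathbb{A}^9$ defined by
\begin{equation}\label{torsor}
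a_1b_1+a_2b_2+a_3b_3c^k=0,
\end{equation}
the other two coordinates being called $s$ and $t$.

Browning \cite{Browning} obtained the bound $N_{U_1,H}(B)\ll B\log(B)^5$.
Le Boudec \cite{LB} then proved the conjecture for both surfaces, with the error
term $O(B\log(B)^4\log(\log(B)))$. He reads \eqref{torsor} as a congruence and
deduces from Weil's bound that restricted divisor functions are equidistributed
in arithmetic progressions. The count is carried out once for $V_1$ and twice
for $V_2$, and three volumes are evaluated by computer. More recently, Blomer,
Br\"udern, Derenthal and Gagliardi \cite{BBDG} have built a general framework for
equations such as \eqref{torsor}. It relies on the circle method and complex
analysis, and leads to asymptotic formulae with a relative error $o(1)$. We shall
reprove Le Boudec's theorem by elementary means, in a slightly sharper form.

\begin{theorem}\label{main}
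Let $k\in\{1,2\}$ and let $c_{V_k,H}$ be Peyre's constant. Then, for $B\ge2$,
\[
N_{U_k,H}(B)=c_{V_k,H}B\log(B)^5\left(1+O\left(\frac1{\log(B)}\right)\right).
\]
\end{theorem}

We place the nine variables in dyadic ranges and sum first over the larger member
of each of the three pairs $\{a_i,b_i\}$. This is a count of points in a plane
lattice, and it is accurate unless the lattice has an unusually short vector.
Such a vector is itself a small solution of \eqref{torsor}, and the
Cauchy--Schwarz inequality shows that these are rare. This observation
(lemma~\ref{skew}) takes the place of Weil's bound. It fails only when
\emph{both} members of some pair are small, and that range is negligible. The
other six variables are then summed in a single step. No region has to be
truncated, because the error terms are all measured against one quantity
$\Delta$ which decays in the cusps.

Several ingredients come from earlier work. The parametrizations are those of
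\cite{Browning} and \cite{LB}; we include a common proof. The upper bound for
primitive lattice points is Heath-Brown's \cite[Lemma 3]{HB84}, and he applied it
on a torsor in \cite{HB03}. Controlling successive minima on average over a
family of lattices is a familiar device, see for example \cite{BHB,BBH}.
Comparing the number of torsor points with a volume goes back to Salberger
\cite{Salberger} and was systematized by Derenthal \cite{D-count}. Estimates in
dyadic boxes which save a power of the shortest side are central to \cite{BBDG}.
Bernert and Derenthal \cite{BD} have given an elementary proof in a similar spirit
for the smooth split quintic surface, in which small variables are also fixed and
the others run over a lattice. Apart from textbook facts, we quote only the
classification above and the values of the factors of Peyre's constant.

\section{Preliminary results}

\subsection{Lattice points}

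We say that a Borel function $f:\RR^n\to\RR$ has \emph{variation at most $W$} if
its total variation along every line parallel to a coordinate axis is at most
$W$.

\begin{lemma}\label{sum}
Let $X_1,\dots,X_n\ge1$. If $f$ vanishes outside $\prod_j[-X_j,X_j]$ and has
variation at most $W$, then
\[
\sum_{\yy\in\ZZ^n}f(\yy)-\int_{\RR^n}f\ll_n\frac{WX_1\cdots X_n}{\min_jX_j}.
\]
\end{lemma}

\begin{proof}
In one variable, the sum and the integral differ by at most $W$. Replace the $n$
sums by integrals one after another. The $j$th replacement costs
$O(WX_1\cdots X_n/X_j)$.
\end{proof}

\begin{lemma}\label{lattice}
Consider a real plane with a Haar measure and a norm, and let $\cB$ be the closed
unit ball. Let $\Lambda$ be a lattice of covolume $\det\Lambda$ whose shortest
non-zero vector has norm $\lambda$.
\begin{enumerate}
\item[(i)] The ball $\cB$ contains $O(1+\meas(\cB)/\det\Lambda)$ primitive
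vectors of $\Lambda$.
\item[(ii)] If a Borel set $\cS\subset\cB\setminus\{0\}$ meets every line in at
most $h$ intervals, then
\[
\#(\Lambda\cap\cS)=\frac{\meas(\cS)}{\det\Lambda}
+O_h\left(\min(\lambda^{-1},\lambda^{-2})\right).
\]
\end{enumerate}
The implied constants do not depend on the norm or on the lattice.
\end{lemma}

\begin{proof}
Choose $e\in\Lambda$ of norm $\lambda$, and complete it to a basis $e,e'$ with
$\lambda'=\|e'\|$ minimal. Rounding a real number $x$ to the nearest integer
gives $\|xe+e'\|\ge\lambda'-\lambda/2\ge\lambda'/2$. Use this basis to identify
$\Lambda$ with $\ZZ^2$. Then $\cB$ lies in the rectangle $|y|\le2/\lambda'$,
$|x|\le3/\lambda$ and contains the rhombus $|x|\lambda+|y|\lambda'\le1$, so that
$\meas(\cB)/\det\Lambda\asymp1/(\lambda\lambda')$.

If $\lambda'>2$, the rectangle contains at most two primitive vectors. Otherwise
it contains $O(1/(\lambda\lambda'))$ lattice points. This proves (i). If
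$\lambda>1$, then $\cS$ contains no lattice point and has area $O(\lambda^{-2})$.
If $\lambda\le1$, we apply lemma~\ref{sum} to the indicator function of $\cS$,
with $X_1=X_2=3/\lambda$. This proves (ii).
\end{proof}

\subsection{Arithmetic functions}

All that we need about the divisor function is the classical bound
\begin{equation}\label{tau}
\sum_{1\le m\le x}\tau(m)^j\ll x\log(2+x)^{2^j-1}\qquad(x>0,\ j=2,3).
\end{equation}
We also require a weighted form of lemma~\ref{sum}.

\begin{lemma}\label{mean}
For each prime $p$, let $\theta_p:\ZZ^n\to[0,1]$ be a function of the set
$I=\{j:p\mid y_j\}$ alone. Assume that $\theta_p=1+O(p^{-2})$ when $I=\emptyset$
and that $\theta_p=1+O(p^{-1})$ when $\#I=1$. Put $\theta=\prod_p\theta_p$, and
let $\mathfrak S$ be the product over $p$ of the mean values of $\theta_p$ on
$(\ZZ/p\ZZ)^n$. If $f$ is as in lemma~\ref{sum} and vanishes on the coordinate
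hyperplanes, then
\[
\sum_{\yy\in\ZZ^n}\theta(\yy)f(\yy)-\mathfrak S\int_{\RR^n}f
\ll_{n,\theta}\frac{WX_1\cdots X_n}{\min_jX_j^{1/3}}.
\]
\end{lemma}

\begin{proof}
Set $h_p(I)=\sum_{I'\subset I}(-1)^{\#(I\setminus I')}\theta_p(I')$ and, for a
vector $\dd$ of squarefree positive integers,
$h(\dd)=\prod_ph_p(\{j:p\mid d_j\})$. Then
$\theta(\yy)=\sum_{d_j\mid y_j}h(\dd)$ whenever $y_1\cdots y_n\ne0$. We have
$h_p(I)\ll1/p$ for $\#I=1$ and $h_p(I)\ll1$ for all $I$, so
\[
\sum_{\dd}\frac{|h(\dd)|}{(d_1\cdots d_n)^{2/3}}
\le\prod_p\left(1+O(p^{-4/3})\right)\ll1,\qquad
\sum_{\dd}\frac{h(\dd)}{d_1\cdots d_n}
=\prod_p\sum_I\frac{h_p(I)}{p^{\#I}}=\mathfrak S.
\]
Moreover,
\[
\sum_{\yy:\,d_j\mid y_j}f(\yy)=\frac1{d_1\cdots d_n}
\left(\int_{\RR^n}f+O\left(WX_1\cdots X_n
\min\left(1,\max_j\frac{d_j}{X_j}\right)\right)\right).
\]
Indeed, this is lemma~\ref{sum} if $d_j\le X_j$ for every $j$, and otherwise the
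sum is zero while $|f|\le W$. The minimum is at most
$(d_1\cdots d_n/\min_jX_j)^{1/3}$, so it suffices to multiply by $h(\dd)$ and sum
over $\dd$.
\end{proof}

\section{Proof for the $3\mathbf{A}_1$ and $\mathbf{A}_1+\mathbf{A}_2$ surfaces}

From here on, $k\in\{1,2\}$ is fixed, $B$ is large and $L=\log(B)$. All implied
constants are absolute. For $\xx\in\RR^5$ we write $|\xx|=\max_j|x_j|$.

\subsection{The universal torsor}

Solving the equations of $V_k$, we find that the points of the affine cone over
$U_k$ can be written uniquely as
\begin{equation}\label{cone}
\xx=\begin{cases}
x_2\left(\frac1r,\ r,\ 1,\ z,\ -\frac{1+r}{z}\right)&\text{if }k=1,\\[2pt]
x_2\left(z,\ -\frac{1+r}{z},\ 1,\ -(1+r),\ -\frac{1+r}{rz}\right)&\text{if }k=2,
\end{cases}
\end{equation}
with $x_2zr(1+r)\ne0$. Let $\ee=(s,t,a_1,b_1,a_2,b_2,a_3,b_3,c)$. Call
$u_1,u_2,u_3$ the three terms of \eqref{torsor}, and set $D=stca_3b_3$ and
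\[
\begin{array}{llll}
P=s^2a_1a_2a_3^2c,&Q=t^2b_1b_2b_3^2c,&
\pi(\ee)=(stu_1^2,Du_3,Du_1,P,Q)&\text{if }k=1,\\[3pt]
P=s^2a_1a_2a_3,&Q=t^2b_1b_2b_3u_3,&
\pi(\ee)=(P,Q,Du_1,Du_2,t^2b_1b_2b_3u_1)&\text{if }k=2.
\end{array}
\]
In both cases there is an identity of monomials
\begin{equation}\label{PQ}
PQ=D^2u_1u_2.
\end{equation}
It shows that, for a solution $\ee$ of \eqref{torsor} with no zero entry,
$\pi(\ee)$ is the point \eqref{cone} with
\begin{equation}\label{rz}
x_2=Du_1,\qquad r=\frac{u_3}{u_1},\qquad z=\frac{P}{Du_1}=
\begin{cases}
sa_2a_3/(tb_1b_3)&\text{if }k=1,\\
sa_2/(tb_1b_3c)&\text{if }k=2.
\end{cases}
\end{equation}

Consider the graph on the nine variables whose ten edges form the three paths
\[
s-a_1-b_1-t,\qquad s-a_2-b_2-t,\qquad s-a_3-c-b_3-t.
\]
Let $\cT(\ZZ)$ be the set of integer solutions of \eqref{torsor} in which any two
non-adjacent variables are coprime. Let $\cT(\FF_p)$ be the set of solutions
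modulo $p$ in which no two non-adjacent variables both vanish. Finally, let $\cR$
be the set of real solutions with $|\pi(\ee)|\le B$ whose entries all have
absolute value at least $1$. These absolute values are at most $B$, since every
variable occurs in $P$ or $Q$.

\begin{lemma}\label{param}
The set $\cT(\ZZ)\cap\cR$ has exactly $64N_{U_k,H}(B)$ elements.
\end{lemma}

\begin{proof}
For each edge, some coordinate of $\pi$ involves neither of its ends. If $k=1$,
take $x_4$ for the edges at $s$, $x_3$ for those at $t$, $x_1$ for $\{a_1,b_1\}$
and $x_0$ for the rest. If $k=2$, take $x_0$ for $\{c,b_3\}$ and the edges at
$t$, $x_1$ for $\{s,a_1\}$, $x_2$ for $\{a_2,b_2\}$, $x_3$ for $\{a_1,b_1\}$ and
$x_4$ for the rest. The graph has no triangle, so $\pi(\ee)$ is primitive for all
$\ee\in\cT(\ZZ)$, and its height is $|\pi(\ee)|$.

It remains to show that a point of $U_k(\QQ)$, given by $r$ and $z$, has $64$
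lifts. The vector $(u_1,u_2,u_3)$ must be one of the two primitive integer
vectors proportional to $(1,-1-r,r)$. Fix it. Given a prime $p$, choose $i$ such
that $p\nmid u_j$ for $j\ne i$. Only variables on the $i$th path can be divisible
by $p$. List for each of them its exponents in $u_i$ and in $z$:
\[
\begin{array}{ll}
i=1:&(0,1),\ (1,0),\ (1,-1),\ (0,-1),\\
i=2:&(0,1),\ (1,1),\ (1,0),\ (0,-1),\\
i=3,\ k=1:&(0,1),\ (1,1),\ (1,0),\ (1,-1),\ (0,-1),\\
i=3,\ k=2:&(0,1),\ (1,0),\ (2,-1),\ (1,-1),\ (0,-1).
\end{array}
\]
In each row, consecutive vectors form a basis of $\ZZ^2$, and the cones they span
subdivide the right half-plane. Hence $(v_p(u_i),v_p(z))$ is in exactly one way a
non-negative integral combination of the vectors of the row which is supported on
two consecutive ones. So there is exactly one admissible choice of the absolute
values of the nine variables. The signs of $u_1,u_2,u_3,z$ determine those of
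$a_1,b_2,a_3,s$ in terms of the other five. This gives $2\cdot2^5$ lifts.
\end{proof}

We measure the distance into the cusps of $\cR$ by means of
\[
\Delta=|PQ|^{1/2}=|x_2||1+r|^{1/2},\qquad J=1+\log(B/\Delta).
\]
Each of $P,Q,Du_1,Du_2,Du_3$ is a coordinate of $\xx$ or minus the sum of two
coordinates, so we may regard these five quantities, $\Delta$ and $J$ as
functions on the cone. If $|\xx|\le B$ then $\Delta\le B$ and $J\ge1$.

\begin{lemma}\label{cusp}
At a real point \eqref{cone} with $|\xx|\le B$, the logarithms of $|P|$, $|Q|$,
$|Du_1|$, $|Du_2|$ and $|Du_3|$ are all $L+O(J)$.
\end{lemma}

\begin{proof}
All five numbers are at most $2B$. By \eqref{PQ}, the first four are then at
least $\Delta^2/(2B)$. Finally $Du_3$ equals $(Du_1)^2/x_0$ if $k=1$ and
$QDu_1/x_4$ if $k=2$, whence $|Du_3|\ge\Delta^4/(4B^3)$.
\end{proof}

Write $\bar s=\log|s|,\dots,\bar c=\log|c|$ for the logarithmic coordinates, and
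put $\sigma=\bar a_1+\bar a_2$ and $w=\bar a_3+\bar b_3+k\bar c$. In these
coordinates,
\[
\ell=\left(\log|P|,\ \log|Q|,\ \log|u_1/u_3|,\ \log|u_2/u_3|\right)
\]
is a linear map $\RR^9\to\RR^4$. On $\cR$ it depends only on $\pi(\ee)$, and
lemma~\ref{cusp} gives
\begin{equation}\label{ell}
\ell=(L,L,0,0)+O(J).
\end{equation}
Each fibre of $\ell$ is parametrized by
$\bar a_1,\bar a_2,\bar a_3,\bar b_3,\bar c$, since we can solve for
$\bar b_1,\bar b_2,\bar s,\bar t$ in turn. Volumes in the fibres will be computed
in these five coordinates. On $\ker\ell$ we have $\bar b_i=w-\bar a_i$ for
$i=1,2$, while $2\bar s+\sigma$ and $2\bar t-\sigma$ depend only on
$\bar a_3,\bar b_3,\bar c$. Consequently,
\begin{equation}\label{indep}
\begin{gathered}
\text{none of the nine coordinates vanishes identically on }\ker\ell,\\
\text{and $\bar a_i,\bar b_i$ are linearly independent on $\ker\ell$
for each $i\in\{1,2,3\}$.}
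\end{gathered}
\end{equation}

\subsection{Calculation of Peyre's constant}

Since $V_k$ is split, Peyre's prediction reads
\begin{equation}\label{peyre}
c_{V_k,H}=\alpha\,\omega_\infty\,\mathfrak S,\qquad
\mathfrak S=\prod_p\left(1-\frac1p\right)^6\omega_p.
\end{equation}
Derenthal's table for degree four \cite{D-alpha} gives $\alpha=1/1440$ for $V_1$
and $\alpha=1/2160$ for $V_2$, that is, $\alpha=1/(720(k+1))$. For both surfaces,
$\omega_p=1+6/p+1/p^2$ by \cite[Lemma 2.3]{Loughran}. The archimedean density is
$\omega_\infty=\frac12\nu(\{|\xx|\le1\})$, where $\nu$ is the Leray measure on the
real cone. This measure is $\D x_1\D x_2\D x_3/|x_1x_3|$ if $k=1$ and
$\D x_0\D x_2\D x_3/|x_0(x_2+x_3)|$ if $k=2$, so that in both cases
\[
\D\nu=\frac{\D x_2\,\D r\,\D z}{|rz|}.
\]
The constant \eqref{peyre} is the same as in \cite{LB}. We now express its
factors in terms of the torsor.

\begin{lemma}\label{local}
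For every prime $p$, we have $p^{-8}\#\cT(\FF_p)=(1-1/p)^6\omega_p$.
\end{lemma}

\begin{proof}
If $u_1u_2u_3\ne0$, there are $(p-1)(p-2)$ choices of $(u_1,u_2,u_3)$, then
$(p-1)^4$ choices of $(a_1,a_2,a_3,c)$ and $p^2-1$ choices of $(s,t)$. Otherwise
the set $I$ of vanishing variables is one of the seven vertices other than $s,t$,
or one of the ten edges. Exactly one $u_i$ is then zero, and there are
$(p-1)^{8-\#I}$ solutions. The total is
\[
(p-1)^6\big((p-2)(p+1)+7(p-1)+10\big)=(p-1)^6(p^2+6p+1).\qedhere
\]
\end{proof}

\begin{lemma}\label{polytope}
The polytope $\Pi=\RR_{\ge0}^9\cap\ell^{-1}(1,1,0,0)$ has volume $2\alpha$.
\end{lemma}

\begin{proof}
By \eqref{PQ}, the point $(\bar s,\bar t,\bar a_3,\bar b_3,\bar c)$ lies in the
simplex
\[
\bar s+\bar t+2\bar a_3+2\bar b_3+(k+1)\bar c=1,
\]
whose volume for $\D\bar s\,\D\bar a_3\,\D\bar b_3\,\D\bar c$ is $1/(96(k+1))$.
The equation $\log|P|=1$ says that $\sigma=1-2\bar s-2\bar a_3-\bar c$ if $k=1$
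and $\sigma=1-2\bar s-\bar a_3$ if $k=2$. Replacing the coordinate $\bar a_2$ by
$\bar s$ therefore introduces a factor $2$. Above a point of the simplex, the
remaining conditions $\bar a_1,\sigma-\bar a_1\in[0,w]$ confine $\bar a_1$ to an
interval of length
\begin{equation}\label{length}
(-\sigma)_+-2(w-\sigma)_++(\sigma-2w)_++(2w-\sigma),
\end{equation}
where $x_+=\max(x,0)$.

Let $g$ be an affine function with values $g_0,\dots,g_4$ at the vertices. Five
times the mean of $g$ is $\sum_ig_i$. By the Hermite--Genocchi formula (see
\cite{deBoor}), five times the mean of $g_+$ is the divided difference of $x_+^5$
at $g_0,\dots,g_4$. This equals $\sum_{g_i>0}g_i^5/\prod_{j\ne i}(g_i-g_j)$ when
the positive values are distinct. We obtain the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
k&\sigma\text{ at the vertices}&w\text{ at the vertices}&
5\times\text{mean of \eqref{length}}\\ \hline
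1&-1,\ 1,\ 0,\ 1,\ \frac12&0,\ 0,\ \frac12,\ \frac12,\ \frac12&
\frac16-2\cdot\frac7{12}+\frac16+\frac32=\frac23\\
2&-1,\ 1,\ \frac12,\ 1,\ 1&0,\ 0,\ \frac12,\ \frac12,\ \frac23&
\frac1{12}-2\cdot\frac14+\frac14+\frac56=\frac23
\end{array}
\]
Hence $\vol(\Pi)=2\cdot\frac1{96(k+1)}\cdot\frac2{15}=\frac1{360(k+1)}$.
\end{proof}

We equip the real hypersurface \eqref{torsor} with its Leray measure, written
$\meas$. It is obtained by omitting any one of the $a_i$ or $b_i$ and dividing
Lebesgue measure in the other eight variables by the absolute value of the
coefficient of the omitted one.

\begin{lemma}\label{volume}
The region $\cR$ has measure $64\alpha\omega_\infty BL^5+O(BL^4)$.
\end{lemma}

\begin{proof}
Omit $b_2$. On each of the $2^8$ orthants, the measure is $|x_2|$ times Lebesgue
measure in the eight logarithmic coordinates. By \eqref{rz}, when
$a_1,a_2,a_3,b_3,c$ are fixed, $x_2$, $r$ and $z$ are proportional to $stb_1$,
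$1/b_1$ and $s/(tb_1)$. The map from $(\bar s,\bar t,\bar b_1)$ to
$(\log|x_2|,\log|r|,\log|z|)$ thus has determinant $\pm2$. Changing the signs of
$a_1,s,a_2$ produces every sign pattern of $(x_2,r,z)$, so each pattern comes from
$2^5$ orthants. It follows that
\[
\meas(\cR)=16\int_{|\xx|\le B}\vol(\Pi_{\xx})\,\D\nu,
\]
where $\Pi_{\xx}$ is the intersection of $\RR^9_{\ge0}$ with the fibre of $\ell$
determined by $\xx$.

In our five coordinates, both $\Pi_{\xx}$ and $L\Pi$ lie in $[0,L]^5$. By
\eqref{ell} and \eqref{indep}, they are defined by the same nine non-trivial
linear inequalities, up to shifts $O(J)$ in the constant terms. By
lemma~\ref{polytope}, we get $\vol(\Pi_{\xx})=2\alpha L^5+O(JL^4)$. By
homogeneity, $\nu(\{|\xx|\le B\})=2\omega_\infty B$, which gives the main term.
For the error term, take $\Delta$ as a variable in place of $|x_2|$.
Lemma~\ref{cusp} shows that $\log|r|$ and $\log|z|$ are $O(J)$, so
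\[
\int_{|\xx|\le B}J\,\D\nu
\ll\int_0^BJ\iint_{\log|r|,\,\log|z|=O(J)}
\frac{\D r\,\D z}{|rz||1+r|^{1/2}}\,\D\Delta
\ll\int_0^BJ^3\,\D\Delta\ll B.\qedhere
\]
\end{proof}

By lemmas~\ref{param} and~\ref{volume}, theorem~\ref{main} will follow from the
estimate
\begin{equation}\label{goal}
\#(\cT(\ZZ)\cap\cR)=\mathfrak S\meas(\cR)+O(BL^4).
\end{equation}

\subsection{Restriction of the domain}

Let $\XX=(X_\eta)$ be a family of elements of $\{1,2,4,\dots\}$ indexed by the
nine variables, and let $\cR_{\XX}$ be the part of $\cR$ where
$X_\eta\le|\eta|<2X_\eta$ for each variable $\eta$. We call $\XX$ a \emph{box} if
$\cR_{\XX}\ne\emptyset$. For a box, set $T_i=u_i(\XX)$ and
\[
\Delta_{\XX}=(P(\XX)Q(\XX))^{1/2}=X_sX_tX_cX_{a_3}X_{b_3}(T_1T_2)^{1/2}\le B.
\]

\begin{lemma}\label{boxes}
The sum of $\Delta_{\XX}$ over all boxes is $O(BL^5)$. It is $O(BL^4)$ if one of
the $X_\eta$ is prescribed, and $O(BL^3)$ if $X_{a_i}$ and $X_{b_i}$ are both
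prescribed for some $i$. These bounds are uniform in the prescribed values.
\end{lemma}

\begin{proof}
Let $m\in\{0,1,2\}$ be the number of prescribed sides. For an integer $j\ge1$,
consider the boxes with $2^{-j}B<\Delta_{\XX}\le2^{1-j}B$. We have $J\ll j$ on
$\cR_{\XX}$, so by \eqref{ell} the integer vector $\ell(\log_2\XX)$ takes $O(j^4)$
values. By \eqref{indep}, the box is determined by this vector, the $m$
prescribed sides and $5-m$ suitably chosen further sides. Each of the latter
takes $O(L)$ values. The sum is therefore
$\ll\sum_j2^{-j}j^4BL^{5-m}\ll BL^{5-m}$.
\end{proof}

Set $K=L^{44}$. We call a box \emph{thin} if $\max(X_{a_i},X_{b_i})<K^3$ for some
$i\in\{1,2,3\}$. By lemma~\ref{boxes},
\begin{equation}\label{thin}
\sum_{\XX\text{ thin}}\Delta_{\XX}\ll BL^3\log(L)^2\ll BL^4.
\end{equation}

\subsection{Setting up}

Fix a box $\XX$. For $i=1,2,3$, rename $a_i,b_i$ as $m_i,n_i$ in such an order
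that $N_i=X_{n_i}$ is at least $X_{m_i}$. Put $\nn=(n_1,n_2,n_3)$ and
$\yy=(m_1,m_2,m_3,c,s,t)$. The vector $\yy$ is always understood to lie in its
dyadic ranges. Let $Y$ be the product of the six corresponding sides, and let
\[
Z=\frac{N_1N_2N_3}{(T_1T_2)^{1/2}}.
\]
There are $O(Y)$ integer vectors $\yy$. Since $T_i\le N_i^2$ for $i=1,2$, we have
\begin{equation}\label{YZ}
YZ=\Delta_{\XX},\qquad 1\le N_3\le Z\le B.
\end{equation}

For fixed $\yy$, equation \eqref{torsor} defines the plane
\[
\kappa_1n_1+\kappa_2n_2+\kappa_3n_3=0,\qquad
(\kappa_1,\kappa_2,\kappa_3)=(m_1,m_2,m_3c^k),
\]
and $|\kappa_i|\asymp T_i/N_i$. We give this plane the norm
$\|\nn\|=\max_i|n_i|/(2N_i)$ and the measure
\[
\frac{\D n_2\,\D n_3}{|\kappa_1|}=\frac{\D n_1\,\D n_3}{|\kappa_2|}
=\frac{\D n_1\,\D n_2}{|\kappa_3|}.
\]
The unit ball has measure $\ll N_1N_2N_3/\max(T_1,T_2)\le Z$. It contains the set
$\cS_{\yy}=\{\nn:(\yy,\nn)\in\cR_{\XX}\}$, which avoids $0$. Being defined by
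$O(1)$ polynomial inequalities of bounded degree, this set meets every line in
$O(1)$ intervals. Let $f(\yy)$ be its measure, and extend $f$ by zero to $\RR^6$,
so that $\meas(\cR_{\XX})=\int f$. For integral $\yy$, define
\[
C(\yy)=\#\{\nn\in\cS_{\yy}:(\yy,\nn)\in\cT(\ZZ)\},\qquad
\theta_p(\yy)=\frac{\#\{\nn\in\FF_p^3:(\yy,\nn)\in\cT(\FF_p)\}}{p^2},
\]
and $\theta=\prod_p\theta_p$. We have $0\le\theta_p\le1$, because
$\theta_p(\yy)=0$ if $p$ divides both $\kappa_1$ and $\kappa_2$.

Call an integral $\yy$ \emph{admissible} if its non-adjacent entries are coprime.
For the other $\yy$ we have $C(\yy)=\theta(\yy)=0$. For admissible $\yy$, the
$\kappa_i$ are pairwise coprime, and a unimodular change of variables turns the
plane into a coordinate plane. Its integer points thus form a lattice
$\Lambda_{\yy}$ of covolume $1$, and $\Lambda_{\yy}/p\Lambda_{\yy}$ is the set of
solutions modulo $p$. The vectors counted by $C(\yy)$ are primitive, so
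lemma~\ref{lattice}(i) and \eqref{YZ} give, for all $\yy$,
\begin{equation}\label{upper}
C(\yy)\ll Z,\qquad f(\yy)\ll Z.
\end{equation}

Call an admissible $\yy$ \emph{skew} if $\Lambda_{\yy}$ has a non-zero vector of
norm at most $K/Z$. The next lemma is the heart of the proof.

\begin{lemma}\label{skew}
If the box is not thin, the number of skew $\yy$ is $O(YL^3/K)$.
\end{lemma}

\begin{proof}
Put $\varepsilon=K/Z$, and note that $Z\ge N_3\ge K^3$. Let
$\nn\in\Lambda_{\yy}$ satisfy $0<\|\nn\|\le\varepsilon$. Suppose that $n_i=0$, and
let $j,l$ be the other two indices. Then $n_j$ and $n_l$ are non-zero multiples
of $\kappa_l$ and $\kappa_j$ respectively. Since $\cR_{\XX}\ne\emptyset$, equation
\eqref{torsor} gives $T_i\ll\max(T_j,T_l)$, and so
\[
\|\nn\|\gg\frac{\max(T_j,T_l)}{N_jN_l}\gg\frac{(T_1T_2)^{1/2}}{N_jN_l}
=\frac{N_i}{Z}\ge K^2\varepsilon.
\]
This is impossible for large $B$.

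It is therefore enough to count the solutions $(\yy,\nn)$ of \eqref{torsor} with
$0<|n_i|\le2\varepsilon N_i$ for every $i$. As $n_3\ne0$, there are
$O(\varepsilon X_sX_tX_cX_{a_3}X_{b_3})$ choices of $s,t,c,m_3,n_3$, and each
fixes $u_3$. By the Cauchy--Schwarz inequality and \eqref{tau}, the number of
choices of $m_1,n_1,m_2,n_2$ is then
\[
\ll\sum_{\substack{u_1+u_2=-u_3\\ 0<|u_i|\le4\varepsilon T_i\ (i=1,2)}}
\tau(|u_1|)\tau(|u_2|)
\ll(\varepsilon T_1L^3)^{1/2}(\varepsilon T_2L^3)^{1/2}.
\]
The total is $\ll\varepsilon^2\Delta_{\XX}L^3=YK^2L^3/Z\le YL^3/K$.
\end{proof}

\subsection{Summing over $n_1$, $n_2$ and $n_3$}

\begin{lemma}\label{first}
If the box is not thin, then
\[
\#(\cT(\ZZ)\cap\cR_{\XX})=\sum_{\yy}\theta(\yy)f(\yy)+O(\Delta_{\XX}/L).
\]
\end{lemma}

\begin{proof}
The left-hand side is $\sum_{\yy}C(\yy)$. By \eqref{upper} and lemma~\ref{skew},
the skew $\yy$ contribute $O(\Delta_{\XX}L^3/K)$ to both sums. Now let $\yy$ be
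admissible and not skew, and let $q_i$ be the product of the absolute values of
those entries of $\yy$ which are not adjacent to $n_i$.

For $\nn\in\Lambda_{\yy}$, the reduction of $(\yy,\nn)$ lies in $\cT(\FF_p)$ if
and only if $\nn\notin p\Lambda_{\yy}$ and $p\nmid\gcd(n_i,q_i)$ for each $i$.
These conditions are plainly necessary. For sufficiency we must only check that
they prevent $p$ from dividing two entries $n_i,n_j$. If it did, it would divide
the third term $\kappa_ln_l$ but not $n_l$. It would then divide $\kappa_l$, hence
$q_i$, which is excluded.

Set $\Lambda_{g,\dd}=\{\nn\in g\Lambda_{\yy}:d_i\mid n_i\text{ for }i=1,2,3\}$. By
M\"obius inversion,
\[
C(\yy)=\sum_{g\ge1}\ \sum_{d_i\mid q_i}\mu(g)\mu(d_1)\mu(d_2)\mu(d_3)\,
\#(\Lambda_{g,\dd}\cap\cS_{\yy}).
\]
The non-zero vectors of $\Lambda_{g,\dd}$ have norm at least $gK/Z$, so
lemma~\ref{lattice}(ii) gives
\[
\#(\Lambda_{g,\dd}\cap\cS_{\yy})=\frac{f(\yy)}{[\Lambda_{\yy}:\Lambda_{g,\dd}]}
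+O\left(\min\left(\frac{Z}{gK},\frac{Z^2}{g^2K^2}\right)\right).
\]
The index is at least $g^2$, so the sum of the main terms converges absolutely.
By the Chinese remainder theorem it is $f(\yy)$ times an Euler product. By
inclusion--exclusion, the factor at $p$ is the proportion of elements of
$\Lambda_{\yy}/p\Lambda_{\yy}$ satisfying the conditions above, namely
$\theta_p(\yy)$. Summing the error terms, we find that
\[
C(\yy)-\theta(\yy)f(\yy)\ll\frac{ZL}{K}\,\tau(q_1)\tau(q_2)\tau(q_3)
\le\frac{ZL}{K}\prod_{j=1}^6\tau(|y_j|)^3.
\]
By \eqref{tau}, the sum of this over $\yy$ is $\ll YZL^{43}/K=\Delta_{\XX}/L$.
\end{proof}

\subsection{Summing over the remaining variables}

\begin{lemma}\label{second}
For every box,
\[
\sum_{\yy}\theta(\yy)f(\yy)=\mathfrak S\meas(\cR_{\XX})
+O\Big(\Delta_{\XX}\sum_\eta X_\eta^{-1/3}\Big).
\]
\end{lemma}

\begin{proof}
We check the hypotheses of lemma~\ref{mean}. Rescaling the $n_i$ by units shows
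that $\theta_p(\yy)$ depends only on which entries of $\yy$ are divisible by $p$.
If none is, only the solution $\nn=0$ is excluded, and $\theta_p=1-p^{-2}$. If
exactly one is, at least two of the $\kappa_i$ are units. All but $O(p)$ of the
$p^2$ solutions then have $n_1n_2n_3\ne0$, so $\theta_p=1+O(1/p)$. The mean value
of $\theta_p$ is $p^{-8}\#\cT(\FF_p)$, and by lemma~\ref{local} the product of
these means is the constant $\mathfrak S$ of \eqref{peyre}.

To bound the variation of $f$, use $u_1,u_2$ as coordinates on the plane. With
$u_3=-u_1-u_2$, we have
\[
f(\yy)=\iint\mathbf{1}_{\cR_{\XX}}
\left(\yy,\frac{u_1}{\kappa_1},\frac{u_2}{\kappa_2},\frac{u_3}{\kappa_3}\right)
\frac{\D u_1\,\D u_2}{|\kappa_1\kappa_2\kappa_3|}.
\]
We may integrate over the fixed region where $u_i\ll T_i$ for $i=1,2,3$, whose
area is $O(T_3\min(T_1,T_2))$. For given $u_1,u_2$, every inequality defining
$\cR_{\XX}$ bounds the absolute value of a Laurent monomial in $\yy$. As a
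function of any one entry of $\yy$, the integrand is therefore supported on at
most two intervals, on which it is monotone and $O(N_1N_2N_3/(T_1T_2T_3))$. Hence
$f$ has variation $\ll N_1N_2N_3/\max(T_1,T_2)\le Z$. The claim follows from
lemma~\ref{mean} and \eqref{YZ}.
\end{proof}

\subsection{Conclusion}

Let $E_{\XX}=\#(\cT(\ZZ)\cap\cR_{\XX})-\mathfrak S\meas(\cR_{\XX})$. By
\eqref{YZ} and \eqref{upper}, we always have $E_{\XX}\ll\Delta_{\XX}$. We use this
bound for the thin boxes, and lemmas~\ref{first} and~\ref{second} for the others.
Then \eqref{thin} and lemma~\ref{boxes} give
\[
\sum_{\XX}|E_{\XX}|\ll\sum_{\XX\text{ thin}}\Delta_{\XX}
+\frac1L\sum_{\XX}\Delta_{\XX}
+\sum_\eta\sum_{j\ge0}2^{-j/3}\sum_{\XX:\,X_\eta=2^j}\Delta_{\XX}\ll BL^4.
\]
The sets $\cR_{\XX}$ partition $\cR$, so this proves \eqref{goal}. Together with
lemmas~\ref{param} and~\ref{volume}, it yields
\[
N_{U_k,H}(B)=\alpha\,\omega_\infty\,\mathfrak S\,BL^5+O(BL^4).
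\]
In view of \eqref{peyre}, this is theorem~\ref{main}. \qed

\end{document}
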